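\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dive}{div}

\title[Sharp regularity for mixed operators]{Sharp boundary regularity for solutions\\ of mixed local and nonlocal elliptic equations}
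\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem
\[
-\Delta u+(-\Delta)^su=g(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
\]
for every $s\in(0,1)$. In $C^{1,1}$ domains, and for $g$ of at most critical growth, we find the optimal modulus of continuity of $\nabla u$: it is $r|\log r|$ if $s\leqslant\frac12$ and $r^{2-2s}$ if $s>\frac12$. The $W^{2,p}$ estimate holds if and only if $(2s-1)p<1$, but it holds for all $s$ and $p$ once $u$ is divided by an explicit function of the distance $d$ to the boundary. For smooth data, $u/d$ is a smooth function of $x$, of $d^{2-2s}$ and, if $s$ is rational, of one logarithmic variable. In the linear problem, logarithms occur exactly when $s$ is a fraction with even denominator, and the expansion is finite exactly when $s$ is a fraction with odd denominator.
\end{abstract}

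\maketitle

\section{Introduction}

The subject of this paper is the regularity up to the boundary for the operator
\[
\cL=-\Delta+(-\Delta)^s,\qquad s\in(0,1),
\]
where
\[
(-\Delta)^su(x)=c_{n,s}\,\mathrm{PV}\int_{\R^n}\frac{u(x)-u(x+z)}{|z|^{n+2s}}\,dz .
\]
We choose $c_{n,s}$ so that the symbol is $|\xi|^{2s}$. Any other positive constant can be absorbed by dilating the domain.

The operator $-\cL$ generates the sum of a Brownian motion and an independent stable process. Operators of this kind appear in stochastic control \cite{BL,GL} and in population dynamics \cite{DV}. See \cite{CKSV} for Green function estimates, \cite{BDVV22} for maximum principles and \cite{DFM} for quasilinear equations.

Given a bounded domain $\Omega\subset\R^n$, $n\geqslant1$, we consider
\begin{equation}\label{eq:main}
\begin{cases}\cL u=g(x,u)&\text{in }\Omega,\\ u=0&\text{in }\R^n\setminus\Omega.\end{cases}
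\end{equation}
Inside $\Omega$ the Laplacian is the leading term. Across $\partial\Omega$, however, the solution has a corner, which the nonlocal term detects. The following is known about this effect.
\begin{itemize}
\item Su, Valdinoci, Wei and Zhang \cite{SVWZ22} treated $s\leqslant\frac12$ in $C^{1,1}$ domains. They proved $W^{2,p}$ estimates for $1<p<\infty$ and $C^{1,\alpha}$ regularity for every $\alpha<1$.
\item For general $s$, the gradient is H\"older continuous with some exponent \cite{BDVV23,BMS}, even in $C^{1,\alpha}$ domains \cite{AC}. In $C^{1,1}$ domains, \cite[Theorem 1.3]{SVWZ25} gives every exponent below $\min\{1,2-2s\}$, for $g$ of critical growth.
\item Abatangelo, Affili and Cozzi \cite{AAC} considered $C^{2,\alpha}$ domains and right-hand sides in $C^\alpha(\Ob)$, allowing more general kernels and coefficients. They obtained $C^{2,\min\{\alpha,1-2s\}}$ regularity for $s<\frac12$ (see also \cite{SVWZ25}), $C^{1,1-\varepsilon}$ for $s=\frac12$, and $C^{1,2-2s}$ for $s>\frac12$. They showed by one-dimensional examples that these exponents cannot be raised.
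\end{itemize}
Our goal is to answer three questions left open by these results: the endpoint regularity for bounded right-hand sides, the form of the $W^{2,p}$ theory when $s>\frac12$, and the behaviour of solutions beyond the critical exponent.

Throughout, $d$ is the distance to $\partial\Omega$, $\nu$ is the inner unit normal, $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$ are the norms of $L^p(\Omega)$ and $W^{k,p}(\Omega)$, and
\[
\sigma:=2-2s,\qquad
\omega(r):=\begin{cases}r\log(2+1/r)&\text{if }s\leqslant\frac12,\\ r^{2-2s}&\text{if }s>\frac12.\end{cases}
\]
Weak solutions are defined in Section~\ref{sec:prel}. We begin with the gradient.

\begin{Theorem}\label{th:grad}
Let $s\in(0,1)$ and let $g$ be a Carath\'eodory function with
\begin{equation}\label{eq:growth}
|g(x,t)|\leqslant c(1+|t|^{q-1}),
\end{equation}
where $1\leqslant q<\infty$, and $q\leqslant\frac{2n}{n-2}$ if $n\geqslant3$. Let $u$ be a weak solution of \eqref{eq:main} and set $f:=g(\cdot,u)$.
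\begin{enumerate}[\rm(i)]
\item If $\partial\Omega\in C^{1,\alpha}$, with $0<\alpha<1$ and $\alpha\leqslant2-2s$, then $u\in C^{1,\alpha}(\Ob)$ and
\[
\|u\|_{C^{1,\alpha}(\Ob)}\leqslant C(n,s,\alpha,\Omega)\,\|f\|_{n/(1-\alpha)} .
\]
\item If $\partial\Omega\in C^{1,1}$, then
\[
|\nabla u(x)-\nabla u(x')|\leqslant C(n,s,\Omega)\,\|f\|_\infty\,\omega(|x-x'|)\qquad\text{for }x,x'\in\Ob .
\]
\item If $\partial\Omega\in C^{1,1}$ and $s\geqslant\frac12$, then at each $y\in\partial\Omega$ with $\partial_\nu u(y)\neq0$,
\[
\liminf_{r\to0}\ \frac1{\omega(r)}\osc_{\Omega\cap B_r(y)}\nabla u>0 .
\]
If $f\geqslant0$ and $f\not\equiv0$, this holds at every $y\in\partial\Omega$.
\end{enumerate}
\end{Theorem}

\begin{remark}
For $s<\frac12$ and $n\geqslant2$ the modulus in (ii) is optimal for the classical reason: a cut-off of $x_1x_2\log|x|$ has bounded image under $\cL$. The assumption on the domain in (i) is also optimal, since $\nu=\pm\nabla u/|\nabla u|$ wherever $\partial_\nu u\ne0$.
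\end{remark}

We turn to second derivatives. If $\partial\Omega\in C^{1,1}$, we fix $\rho\in C^{1,1}(\R^n)$ which equals the signed distance near $\partial\Omega$, is positive in $\Omega$, negative outside $\Ob$, and constant outside a large ball. We take $\rho$ smooth when $\partial\Omega$ is. Set $c_0:=1$ and, as long as the denominators do not vanish,
\begin{equation}\label{eq:ck}
c_k:=\frac{(-1)^k}{\Gamma(2+k\sigma)}\prod_{j=1}^k\frac{\sin\big((j-\frac12)\pi\sigma\big)}{\sin(j\pi\sigma)} .
\end{equation}
Let $c_*:=\frac1{2\pi}\Gamma(1+2s)\sin(\pi s)\,c_{1/\sigma-1}$ if $1/\sigma$ is an integer, and $c_*:=0$ otherwise. We fix a smooth positive function $m$ on $(0,\infty)$ such that
\begin{equation}\label{eq:m}
m(t)=\sum_{0\leqslant k<1/\sigma}c_kt^{k\sigma}+c_*\,t\log t\qquad\text{for small }t,
\end{equation}
and we set $M:=m(\rho)$ in $\Omega$ and $M:=0$ elsewhere. For $s<\frac12$ we take $m\equiv1$. Near $\partial\Omega$ we have $M=1+\frac1{2\pi}d\log d$ if $s=\frac12$, and $M=1+c_1d^{2-2s}$ if $\frac12<s<\frac34$.

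With this factor, \cite[Theorem 1.4]{SVWZ22} extends to the whole range of $s$.

\begin{Theorem}\label{th:W2p}
Let $\partial\Omega\in C^{1,1}$, $s\in(0,1)$ and $1<p<\infty$. For each $f\in L^p(\Omega)$ the equation $\cL u=f$ in $\Omega$ has exactly one solution $u\in W^{1,p}_0(\Omega)$. Moreover $u/M\in W^{2,p}(\Omega)$ and
\[
C^{-1}\|f\|_p\leqslant\|u/M\|_{2,p}\leqslant C\|f\|_p,
\]
with $C$ independent of $f$. More precisely, $w\mapsto\cL(Mw)$ is an isomorphism from $W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$ onto $L^p(\Omega)$.
\end{Theorem}

In particular $u(y+t\nu(y))/t$ converges in $L^p(\partial\Omega)$ as $t\to0^+$. We call the limit $\partial_\nu u$. It equals $\partial_\nu(u/M)$, so it is exactly as regular as for the Laplacian.

\begin{Corollary}\label{cor:W2p}
In the setting of Theorem~\ref{th:W2p}, the following hold.
\begin{enumerate}[\rm(i)]
\item If $(2s-1)p<1$, then $u\in W^{2,p}(\Omega)$ and $\|u\|_{2,p}\leqslant C\|f\|_p$.
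\item If $(2s-1)p\geqslant1$, then $u\in W^{2,p}(\Omega)$ if and only if $\partial_\nu u=0$ a.e.\ on $\partial\Omega$. This never happens when $f\geqslant0$ and $f\not\equiv0$.
\end{enumerate}
\end{Corollary}

\begin{remark}
Part (i) is within reach of the perturbation method of \cite{BL,GL,SVWZ22}. The main point of Theorem~\ref{th:W2p} is the complementary range, where $(-\Delta)^s$ does not map $W^{2,p}\cap W^{1,p}_0$ into $L^p$. Indeed, for $s>\frac12$ the argument of Lemma~\ref{lem:U} shows that $(-\Delta)^s\rho_+$ is a nonzero multiple of $d^{1-2s}$, up to a bounded function. Thus the auxiliary estimate in \cite[Lemma 4.4]{SVWZ22} (arXiv version), stated for $n<p<\frac n{2s-1}$, needs the restriction $p<\frac1{2s-1}$. That lemma is not used for the main theorems of \cite{SVWZ22}, and we do not use it either.
\end{remark}

Our last result describes the solution to all orders. When $s$ is rational, we write $Q$ for its denominator in lowest terms, and $\sigma=\mu/\kappa$ in lowest terms.

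\begin{Theorem}\label{th:exp}
Let $\partial\Omega\in C^\infty$ and $g\in C^\infty(\Ob\times\R)$, and let $u$ be a bounded weak solution of \eqref{eq:main}.
\begin{enumerate}[\rm(i)]
\item If $s$ is irrational, then $u=\rho\,\Theta(x,\rho^\sigma)$ in $\Omega$ for some $\Theta\in C^\infty(\Ob\times\R)$.
\item If $s$ is rational, then $u=\rho\,\Theta(x,\rho^\sigma,\rho^\mu\log\rho)$ in $\Omega$ for some $\Theta\in C^\infty(\Ob\times\R^2)$.
\item If $s$ is rational, $Q$ is odd and $g$ is affine in $u$, then
\[
u=\sum_{k=0}^{(Q-1)/2}\rho^{1+k\sigma}u_k\qquad\text{with }u_k\in C^\infty(\Ob).
\]
\end{enumerate}
In every case $\partial_\nu u\in C^\infty(\partial\Omega)$.

Suppose moreover that $g=f(x)$ and $\partial_\nu u\not\equiv0$, as happens for $f\equiv1$. If $s$ is irrational, all the powers $d^{1+k\sigma}$, $k\geqslant0$, occur in the expansion of $u$. If $Q$ is even, the term $d^{1+\mu}\log d$ occurs. If $Q$ is odd, none of the terms in {\rm(iii)} can be dropped.
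\end{Theorem}

For example, the solution of $\cL u=1$ belongs to $\rho\,C^\infty(\Ob)+\rho^{5/3}C^\infty(\Ob)$ when $s=\frac23$, while it contains a term $d^2\log d$ when $s=\frac34$.

Several ideas below come from earlier work. Dividing the solution by a one-dimensional profile of the distance is the basis of the boundary theory for purely nonlocal operators \cite{RS,KKLL}; see also \cite{AR} for the action of such operators on powers of the distance. The examples in \cite{AAC} are the one-dimensional forerunners of our sharpness statements. Theorem~\ref{th:exp} is the analogue of Grubb's theorem \cite{Gr} that $u/d^s$ is smooth for the fractional Laplacian, and part (iii) rests on the transmission property of H\"ormander that she used. Writing $(-\Delta)^s$ as the Laplacian of a potential is classical; see \cite{BS} for a recent use in the Dirichlet problem.

Section~\ref{sec:prel} contains the one-dimensional computations. Theorem~\ref{th:W2p} and Corollary~\ref{cor:W2p} are proved in Section~\ref{sec:W2p}, Theorem~\ref{th:grad} in Section~\ref{sec:grad}, and Theorem~\ref{th:exp} in Section~\ref{sec:exp}.

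\section{Some preliminary facts}\label{sec:prel}

Functions on $\Omega$ are extended by zero whenever a nonlocal operator acts on them. For non-integer $\beta>0$, $C^\beta$ is the usual H\"older space. If $\partial\Omega\in C^{1,1}$, we use near $\partial\Omega$ the coordinates $x=y+t\nu(y)$, with $y\in\partial\Omega$ and $t=\rho(x)$. They are bi-Lipschitz, and smooth when $\partial\Omega$ is.

\subsection{Weak solutions}
Fix an even $\theta\in C^\infty(\R)$ with $\theta=0$ on $[-1,1]$ and $\theta=1$ outside $[-2,2]$. Let $P$ and $R$ be the Fourier multipliers with symbols $\mathfrak p(\xi):=\theta(|\xi|)|\xi|^{-\sigma}$ and $(1-\theta(|\xi|))|\xi|^{2s}$. Then
\begin{equation}\label{eq:factor}
(-\Delta)^s=-\Delta P+R .
\end{equation}
The kernel of $R$ is smooth with bounded derivatives, and the kernel of $P$ is integrable. Operators with symbol in $S^{-\sigma}_{1,0}$, such as $P$, map the Zygmund space $C^\beta_*(\R^n)$ into $C^{\beta+\sigma}_*(\R^n)$ for every $\beta$; see \cite[Chapter 13, \S8]{T}. Since $L^\infty\subset C^0_*$,
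\begin{equation}\label{eq:PLinf}
\|Pv\|_{C^\alpha(\R^n)}\leqslant C\|v\|_{L^\infty(\R^n)}\qquad\text{if }0<\alpha<1,\ \alpha\leqslant\sigma .
\end{equation}
The symmetric form
\[
\cB(u,v):=\int_\Omega(\nabla u+P\nabla u)\cdot\nabla v+\int_\Omega v\,Ru
\]
is bounded on $W^{1,p}_0(\Omega)\times W^{1,p'}_0(\Omega)$. It equals $\langle\cL u,v\rangle$ for $v\in C^\infty_c(\Omega)$. On $H^1_0(\Omega)$ it is the usual form
\[
\int_\Omega\nabla u\cdot\nabla v+\frac{c_{n,s}}2\iint_{\R^{2n}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy ,
\]
so that
\begin{equation}\label{eq:coer}
\cB(v,v)\geqslant\|\nabla v\|_2^2\quad\text{and}\quad\cB(v,v_+)\geqslant\|\nabla v_+\|_2^2\qquad\text{for }v\in H^1_0(\Omega).
\end{equation}

\begin{Definition}
A function $u\in H^1_0(\Omega)$ is a weak solution of \eqref{eq:main} if $\cB(u,v)=\int_\Omega g(x,u)v$ for all $v\in H^1_0(\Omega)$. Linear equations for $u\in W^{1,p}_0(\Omega)$ are understood in $\mathcal D'(\Omega)$.
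\end{Definition}

From the literature on $\cL$ we use only one result, \cite[Theorem 1.1]{SVWZ25}: \emph{if $n\geqslant3$ and \eqref{eq:growth} holds with $q\leqslant\frac{2n}{n-2}$, then every weak solution of \eqref{eq:main} is bounded.}

\subsection{The one-dimensional profile}
Let $\chi\in C^\infty_c(\R)$ equal $1$ near $0$, and let $\phi_a(t):=\chi(t)t_+^a$ for $\operatorname{Re}a>0$. The Fourier transform of $t_+^a$ is $\Gamma(a+1)(i\tau)^{-a-1}$ for $\tau\ne0$, and that of $(1-\chi)t_+^a$ decays rapidly. Hence, for every $N$ and locally uniformly in $a$,
\begin{equation}\label{eq:hat}
\widehat{\phi_a}(\tau)=\Gamma(a+1)(i\tau)^{-a-1}+O(|\tau|^{-N})\qquad\text{as }|\tau|\to\infty .
\end{equation}
We define
\begin{gather*}
E_a(t):=\frac{\Gamma(a+1)}{2\pi}\int_\R e^{it\tau}\theta(\tau)|\tau|^{-\sigma}(i\tau)^{-a-1}\,d\tau,\\
\gamma(a):=\frac{\Gamma(a+1)}{\Gamma(a+1+\sigma)}\,\frac{\sin\pi(a+\frac\sigma2)}{\sin\pi(a+\sigma)} .
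\end{gather*}
If $a>0$ and $a+\sigma\in\Z$, then $\gamma$ has a simple pole at $a$, with residue
\[
\gamma_*(a):=-\frac{\Gamma(a+1)\sin(\pi s)}{\pi\,\Gamma(a+1+\sigma)}\neq0 .
\]
The constants of the Introduction satisfy
\begin{equation}\label{eq:rec}
c_{k+1}=-\gamma(1+k\sigma)\,c_k,\qquad\text{and}\qquad c_*=-\gamma_*(2-\sigma)\,c_{1/\sigma-1}\ \text{ if }1/\sigma\in\Z .
\end{equation}

\begin{Lemma}\label{lem:1D}
Let $a>0$ and let $\ell\geqslant0$ be an integer. For $t>0$, the function $\partial_a^\ell E_a(t)$ is the sum of a function in $C^\infty([0,\infty))$ and of $t^{a+\sigma}$ times a polynomial in $\log t$. The degree of the polynomial is at most $\ell$ if $a+\sigma\notin\Z$, and at most $\ell+1$ otherwise. For $\ell=0$ the polynomial can be taken to be $\gamma(a)$ in the first case and $\gamma_*(a)\log t$ in the second.
\end{Lemma}

\begin{proof}
For $t>0$,
\[
\frac{E_a(t)}{\Gamma(a+1)}=\frac1\pi\int_0^\infty\theta(\tau)\,\tau^{-1-a-\sigma}\cos\Big(t\tau-\frac{\pi(a+1)}2\Big)\,d\tau .
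\]
As an improper integral, the right side is holomorphic for $\operatorname{Re}(a+\sigma)>-1$. Suppose first that $-1<\operatorname{Re}(a+\sigma)<0$. Then the integral with $\theta$ replaced by $1$ converges, and gives
\[
\frac1\pi\,\Gamma(-a-\sigma)\cos\Big(\frac{\pi(2a+\sigma+1)}2\Big)\,t^{a+\sigma}=\frac{\gamma(a)}{\Gamma(a+1)}\,t^{a+\sigma}
\]
by the reflection formula. The part that has been added is
\[
\frac1\pi\sum_{j\geqslant0}\frac{t^j}{j!}\cos\Big(\frac{\pi(j-a-1)}2\Big)\int_0^2(1-\theta(\tau))\,\tau^{j-1-a-\sigma}\,d\tau .
\]
The $j$-th integral continues meromorphically in $a$, with a single simple pole at $a+\sigma=j$, and it is $O(2^j)$ as $j\to\infty$. By analytic continuation,
\[
E_a(t)=\gamma(a)t^{a+\sigma}+S_a(t)\qquad\text{for }\operatorname{Re}a>0,
\]
where $S_a$ is meromorphic in $a$ with values in the entire functions of $t$. The lemma follows by taking the Laurent coefficient of order $\ell$ at the given point $a$.
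\end{proof}

Let $\Phi:\R\to\R$ have compact support, vanish for $t\leqslant0$, be smooth for $t>0$, and equal $t\,m(t)$ for $0<t\leqslant\max\rho$. Then $\Phi$ is Lipschitz. As $t\to0^+$,
\begin{equation}\label{eq:Phi2}
\Phi''(t)=0\ \ \big(s<\tfrac12\big),\qquad\Phi''(t)\sim\tfrac1\pi\log t\ \ \big(s=\tfrac12\big),\qquad\Phi''(t)\sim c_1\sigma(1+\sigma)t^{1-2s}\ \ \big(s>\tfrac12\big),
\end{equation}
and $c_1\neq0$ in the last case.

\begin{Lemma}\label{lem:Phi}
In dimension one, $\cL\Phi$ is bounded on $(0,\infty)$.
\end{Lemma}

\begin{proof}
Only small $t$ matter. By \eqref{eq:factor} it suffices to bound $(\Phi+P\Phi)''$. Let $k_*$ be the largest integer with $k_*\sigma<1$. Up to a function in $C_c^\infty((0,\infty))$, we have $\Phi=\sum_{k\leqslant k_*}c_k\phi_{1+k\sigma}+c_*\partial_a\phi_a|_{a=2}$. By \eqref{eq:hat}, $P\partial_a^\ell\phi_a-\partial_a^\ell E_a$ is smooth on $\R$. Lemma~\ref{lem:1D} and \eqref{eq:rec} show that, for $k<k_*$, the singular part of $c_kE_{1+k\sigma}$ cancels $c_{k+1}t^{1+(k+1)\sigma}$. So, for small $t>0$ and up to a smooth function,
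\[
\Phi+P\Phi=c_{k_*}E_{1+k_*\sigma}+c_*t^2\log t+c_*\partial_aE_a|_{a=2}.
\]
If $(k_*+1)\sigma>1$, then $c_*=0$ and the singular part of the first term has exponent larger than $2$. If $(k_*+1)\sigma=1$, the singular part of the first term cancels the second by \eqref{eq:rec}, and the singular part of the third has exponent $2+\sigma$. In both cases the second derivative is bounded.
\end{proof}

\subsection{Division by the distance}
We write $\cW^p:=W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$.

\begin{Lemma}\label{lem:hardy}
Let $\partial\Omega\in C^{1,1}$, $1<p<\infty$, $w\in\cW^p$ and $h:=w/\rho$. Then
\[
\|h\|_p\leqslant C\|w\|_{1,p},\qquad\|h\|_{1,p}\leqslant C\|w\|_{2,p},
\]
and the trace of $h$ is $\partial_\nu w$. If also $w\in C^{1,\alpha}(\Ob)$, then $h\in C^0(\Ob)$ and $\rho|\nabla h|\leqslant C\|w\|_{C^{1,\alpha}(\Ob)}\,\rho^\alpha$.
\end{Lemma}

\begin{proof}
Near a boundary point, after a rotation, $(x',t)=(x_1,\dots,x_{n-1},\rho(x))$ are $C^{1,1}$ coordinates. In them, $h(x',t)=\int_0^1\partial_tw(x',\lambda t)\,d\lambda$. The first three claims follow from this formula, Minkowski's inequality and $\int_0^1\lambda^{-1/p}d\lambda<\infty$. For the last one, note that
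\begin{equation}\label{eq:Y}
\rho\nabla h=\nabla w-h\nabla\rho .
\end{equation}
At $x=y+t\nu(y)$ we have $\nabla\rho=\nu(y)$, $\nabla w=\partial_\nu w(y)\,\nu(y)+O(t^\alpha)$ and $h=\partial_\nu w(y)+O(t^\alpha)$.
\end{proof}

\section{$W^{2,p}$-regularity}\label{sec:W2p}

In this section $\partial\Omega\in C^{1,1}$, and we set $U:=\Phi(\rho)=\rho M$. From \eqref{eq:m}, in $\Omega$,
\begin{equation}\label{eq:M}
C^{-1}\leqslant M\leqslant C,\qquad\rho|\nabla M|\leqslant C\rho^{1-s}.
\end{equation}
By Hardy's inequality, multiplication by $M$ is therefore bounded on $W^{1,p}_0(\Omega)$.

The plan is to compare $Mw$, near each point $x$, with the multiple $h(x)U$ of the profile. This will show that $w\mapsto\cL(Mw)$ is a compact perturbation of $-M\Delta$.

\subsection{$L^p$ estimate of $\cL(Mw)$}

\begin{Lemma}\label{lem:U}
We have $\cL U\in L^\infty(\Omega)$.
\end{Lemma}

\begin{proof}
The function $U$ is bounded, and locally $C^{1,1}$ in $\Omega$. So it suffices to consider $x\in\Omega$ close to $\partial\Omega$. There $e:=\nabla\rho(x)$ is a unit vector and $\Delta U=\Phi''(\rho)+O(1)$. Since $\Phi$ is bounded and Lipschitz,
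\[
\big|\Phi(\rho(x+z))-\Phi(\rho(x)+e\cdot z)\big|\leqslant C\min\{|z|^2,1\},
\]
which is integrable against $|z|^{-n-2s}$. The fractional Laplacian of $z\mapsto\Phi(\rho(x)+e\cdot z)$ at $z=0$ is the one-dimensional fractional Laplacian of $\Phi$ at $\rho(x)$. Hence $\cL U(x)=(\cL\Phi)(\rho(x))+O(1)$, and Lemma~\ref{lem:Phi} applies.
\end{proof}

For $w\in\cW^p$, let $\tilde w$ be its Stein extension to $\R^n$. This extension is bounded for both the $W^{1,p}$ and the $W^{2,p}$ norm. Set
\[
T(x,z):=\tilde w(x+z)-w(x)-\nabla w(x)\cdot z,\qquad Kw:=\cL(Mw)+M\Delta w .
\]

\begin{Proposition}\label{prop:K}
Let $w\in\cW^p$ and $h=w/\rho$. For a.e.\ $x\in\Omega$,
\begin{equation}\label{eq:K}
|Kw(x)|\leqslant C\bigg(|h(x)|+\rho(x)^{1-s}|\nabla h(x)|+\|w\|_1+\int_{|z|<1}\frac{|T(x,z)|}{|z|^{n+2s}}\,dz\bigg).
\end{equation}
The operator $K:\cW^p\to L^p(\Omega)$ is compact.
\end{Proposition}

\begin{proof}
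Let $u:=Mw=hU$. Since $u\in W^{2,p}_{\rm loc}(\Omega)\cap L^1(\R^n)$, the distribution $(-\Delta)^su$ is given in $\Omega$ by the principal value integral, almost everywhere.

\step1 \emph{The local part.} Expand $D^2(Mw)$ and $D^2(M\rho)$ by the product rule. The terms containing $D^2M$ cancel, and \eqref{eq:Y} gives
\begin{equation}\label{eq:D2}
D^2u-h\,D^2U=M(D^2w-h\,D^2\rho)+\rho\,(\nabla M\otimes\nabla h+\nabla h\otimes\nabla M).
\end{equation}
Taking the trace and using \eqref{eq:M}, we get
\[
|\Delta u-h\Delta U-M\Delta w|\leqslant C\big(|h|+\rho^{1-s}|\nabla h|\big).
\]

\step2 \emph{The nonlocal part.} Since $u(x)=h(x)U(x)$ and $M$ vanishes outside $\Omega$,
\[
(-\Delta)^su(x)-h(x)(-\Delta)^sU(x)=-c_{n,s}\,\mathrm{PV}\int_{\R^n}M(x+z)\,\frac{\tilde w(x+z)-h(x)\rho(x+z)}{|z|^{n+2s}}\,dz .
\]
The region $|z|\geqslant1$ contributes at most $C(\|w\|_1+|h(x)|)$. For $|z|<1$, Taylor's formula for $\rho$ and \eqref{eq:Y} give
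\[
\tilde w(x+z)-h(x)\rho(x+z)=\rho(x)\nabla h(x)\cdot z+T(x,z)+O\big(|h(x)|\,|z|^2\big).
\]
The last two terms are accounted for in \eqref{eq:K}. The first term is odd in $z$, so in its integral we may replace $M(x+z)$ by $M(x+z)-M(x)$. By \eqref{eq:M},
\[
|M(x+z)-M(x)|\leqslant C\min\{1,|z|/\rho(x)\}\leqslant C\big(|z|/\rho(x)\big)^s .
\]
So this term contributes at most
\[
C\rho(x)^{1-s}|\nabla h(x)|\int_{|z|<1}|z|^{1-s-n}\,dz\leqslant C\rho(x)^{1-s}|\nabla h(x)| .
\]
Steps 1 and 2 bound $Kw-h\,\cL U$ by the right side of \eqref{eq:K}. With Lemma~\ref{lem:U}, this proves \eqref{eq:K}.

\step3 \emph{Compactness.} We have
\[
\|T(\cdot,z)\|_p\leqslant C\min\big\{|z|^2\|w\|_{2,p},\ |z|\,\|w\|_{1,p}\big\}
\]
and, for $0<\varepsilon<1$,
\[
\|\rho^{1-s}\nabla h\|_p\leqslant\varepsilon^{1-s}\|\nabla h\|_p+\varepsilon^{-s}\|\rho\nabla h\|_p .
\]
Split the integral in \eqref{eq:K} at $|z|=\varepsilon$, and use Lemma~\ref{lem:hardy} and \eqref{eq:Y}. This gives
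\[
\|Kw\|_p\leqslant C\varepsilon^{1-s}\|w\|_{2,p}+C_\varepsilon\|w\|_{1,p}.
\]
Since $\varepsilon$ is arbitrary and $\cW^p$ embeds compactly in $W^{1,p}(\Omega)$, the operator $K$ is compact.
\end{proof}

\subsection{Proof of Theorem~\ref{th:W2p}}
By \eqref{eq:M} and \cite[Theorem 9.15 and Lemma 9.17]{GT}, $-M\Delta:\cW^p\to L^p(\Omega)$ is an isomorphism. By Proposition~\ref{prop:K}, the map $w\mapsto\cL(Mw)$ is Fredholm of index zero. So the whole theorem follows once we show that
\[
u\in W^{1,p}_0(\Omega)\ \text{ and }\ \cL u=0\ \text{ in }\Omega\qquad\Longrightarrow\qquad u=0 .
\]
For $p\geqslant2$ this is a consequence of \eqref{eq:coer}. Let $p<2$ and $\varphi\in C^\infty_c(\Omega)$. The theorem is already proved for $p'>2$, so there is $v\in W^{1,p'}_0(\Omega)$ with $\cL v=\varphi$. By density and symmetry,
\[
0=\cB(u,v)=\cB(v,u)=\int_\Omega\varphi u .
\]
Hence $u=0$.\qed

\subsection{Proof of Corollary~\ref{cor:W2p}}
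We need a Hopf lemma. It is known in greater generality \cite{AC}, but Lemma~\ref{lem:U} makes the usual barrier argument very short.

\begin{Lemma}\label{lem:hopf}
In Theorem~\ref{th:W2p}, if $f\geqslant0$ and $f\not\equiv0$, then $u\geqslant c\rho$ in $\Omega$ for some $c>0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:coer} and Theorem~\ref{th:W2p}, the solutions with data $\min\{f,j\}$ are nonnegative and increase to $u$ as $j\to\infty$. So we may assume that $f$ is bounded. Then $u$ is continuous, and positive on a closed ball $\overline B\subset\Omega$.

Take $0\leqslant\eta\in C^\infty_c(B)$. In $\Omega\setminus\overline B$ we have $\cL\eta\leqslant-c_{n,s}(\operatorname{diam}\Omega)^{-n-2s}\int\eta$. By Lemma~\ref{lem:U} we can choose $\eta$ so that $\cL(U+\eta)\leqslant0$ there. For small $\varepsilon>0$, the function $v:=\varepsilon(U+\eta)-u$ is negative on $\overline B$. Then $\|\nabla v_+\|_2^2\leqslant\int_\Omega v_+\,\cL v\leqslant0$, so $u\geqslant\varepsilon U$.
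\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:W2p}]
Write $u=Mw$ and $h=w/\rho$. We have $D^2U=\Phi''(\rho)\nabla\rho\otimes\nabla\rho+O(1)$. So \eqref{eq:D2}, Lemma~\ref{lem:hardy} and Theorem~\ref{th:W2p} give
\[
\big\|D^2u-h\,\Phi''(\rho)\,\nabla\rho\otimes\nabla\rho\big\|_p\leqslant C\|f\|_p .
\]
In the coordinates $(y,t)$, H\"older's inequality gives
\[
\|h(\cdot,t)-\partial_\nu u\|_{L^p(\partial\Omega)}\leqslant Ct^{1-1/p}\|\nabla h\|_p .
\]
By \eqref{eq:Phi2}, $t^{p-1}|\Phi''(t)|^p$ is integrable at $0$ for all $s$ and $p$. Therefore, near $\partial\Omega$,
\[
D^2u=\partial_\nu u(y)\,\Phi''(t)\,\nu(y)\otimes\nu(y)+\text{a remainder with $L^p$ norm at most }C\|f\|_p .
\]
Also $\|\partial_\nu u\|_{L^p(\partial\Omega)}\leqslant C\|f\|_p$. Again by \eqref{eq:Phi2}, $|\Phi''|^p$ is integrable at $0$ exactly when $(2s-1)p<1$. This proves (i) and the equivalence in (ii). The last assertion follows from Lemma~\ref{lem:hopf}.
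\end{proof}

\section{Optimal regularity of the gradient}\label{sec:grad}

\subsection{$C^{1,\alpha}$ domains}

\begin{proof}[Proof of Theorem~\ref{th:grad}(i)]
We have $f\in L^{n/(1-\alpha)}(\Omega)$. This follows from the Sobolev embedding if $n\leqslant2$, and from the boundedness result quoted in Section~\ref{sec:prel} if $n\geqslant3$.

Let $X:=\{v\in C^{1,\alpha}(\Ob):v=0\text{ on }\partial\Omega\}$, and let $G:H^{-1}(\Omega)\to H^1_0(\Omega)$ be the inverse of $-\Delta$. By \cite[Theorems 8.33 and 8.34]{GT},
\[
\|G(\psi+\dive\Psi)\|_X\leqslant C\big(\|\psi\|_\infty+\|\Psi\|_{C^\alpha(\Ob)}\big).
\]
The function $f$ is the divergence of the gradient of its Newtonian potential. By the Calder\'on--Zygmund and Morrey inequalities, it follows that $\|Gf\|_X\leqslant C\|f\|_{n/(1-\alpha)}$.

If $v\in X$, its zero extension is Lipschitz, and $(-\Delta)^sv=Rv-\dive(P\nabla v)$. By \eqref{eq:PLinf},
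\[
\|G(-\Delta)^sv\|_X\leqslant C\|v\|_{C^1(\Ob)} .
\]
Thus $G(-\Delta)^s$ is compact on $X$. The operator $I+G(-\Delta)^s$ is injective by \eqref{eq:coer}, so it is invertible on $X$. The function $(I+G(-\Delta)^s)^{-1}Gf\in X$ is a weak solution of $\cL v=f$, and it equals $u$ by \eqref{eq:coer}.
\end{proof}

In particular $u$ and $f$ are bounded, in every dimension.

\subsection{$C^{1,1}$ domains}
The next lemma is classical in substance. We include a proof because the boundary is only $C^{1,1}$.

\begin{Lemma}\label{lem:loglip}
Let $\partial\Omega\in C^{1,1}$ and $p>n$. If $w\in\cW^p$ and $\|\Delta w\|_\infty\leqslant1$, then $\nabla w$ has modulus of continuity $Cr\log(2+1/r)$ on $\Ob$.
\end{Lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\geqslant2$. We have $\|w\|_{2,p}+\|w\|_{C^1(\Ob)}\leqslant C$. Use a partition of unity and flatten the boundary by $C^{1,1}$ maps. It then suffices to treat a function $v\in W^{2,p}(\R^n_+)$ with bounded support and zero trace, such that $|a_{ij}D_{ij}v|\leqslant C$ for a Lipschitz, uniformly elliptic matrix $(a_{ij})$.

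Fix $x_0\in\R^n_+$. After a linear change of variables preserving $\R^n_+$, the matrix $(a_{ij}(x_0))$ is the identity. The odd extension of $v$ lies in $W^{2,p}(\R^n)$, has compact support, and satisfies
\[
|\Delta v(x)|\leqslant C+C|x-x_0|\,|D^2v(x)|\qquad\text{a.e. in }\R^n .
\]
Represent $v$ as the Newtonian potential of $\Delta v$. For $r:=|x_1-x_0|\leqslant1$ we obtain
\begin{align*}
|\nabla v(x_1)-\nabla v(x_0)|\leqslant{}&C\int_{B_{2r}(x_0)}\big(|x-x_0|^{1-n}+|x-x_1|^{1-n}\big)|\Delta v|\,dx\\
&+Cr\int_{2r<|x-x_0|<C}|x-x_0|^{-n}|\Delta v|\,dx .
\end{align*}
The constant in the bound for $\Delta v$ contributes at most $Cr\log(2+1/r)$. The other term contributes at most $Cr\|D^2v\|_{L^p}$, because $|x|^{1-n}\in L^{p'}_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:grad}(ii) and (iii)]
We may assume $\|f\|_\infty=1$.

\step1 Apply Theorem~\ref{th:W2p} with $p=n/(1-s)$, and write $u=Mw$. By Morrey's inequality $\tilde w$ is bounded in $C^{1,s}(\R^n)$, so $|T(x,z)|\leqslant C|z|^{1+s}$. Lemma~\ref{lem:hardy} gives $|h|+\rho^{1-s}|\nabla h|\leqslant C$. Hence $Kw$ is bounded by \eqref{eq:K}, and
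\begin{equation}\label{eq:Dw}
\|\Delta w\|_\infty\leqslant C .
\end{equation}
By Lemma~\ref{lem:loglip}, $\nabla w$ is log-Lipschitz.

\step2 For $s>\frac12$, statement (ii) is contained in (i). For $s<\frac12$ it follows from Step 1, since $u=w$. For $s=\frac12$ we write
\[
\nabla u=M\nabla w+m'(\rho)\,w\,\nabla\rho .
\]
Since $|w|\leqslant C\rho$, both $M$ and $m'(\rho)w$ are bounded and have gradient at most $C\log(2+1/d)$. Any two points of $\Omega$ at distance $r$ can be joined by a path of length at most $Cr$, on which $d$ is at least a fixed multiple of the arclength to the nearer endpoint. Integrating along this path shows that both functions are log-Lipschitz. This proves (ii).

\step3 By \eqref{eq:D2}, \eqref{eq:Dw} and the bounds on $h$ in Step 1,
\[
\Delta u=h\,\Phi''(\rho)+O(1)\qquad\text{near }\partial\Omega .
\]
Let $s\geqslant\frac12$ and $h(y)=\partial_\nu u(y)\ne0$. For small $r$, consider the ball $B:=B_{r/4}(y+\frac r2\nu(y))\subset\Omega\cap B_r(y)$. By \eqref{eq:Phi2} and the continuity of $h$, the function $\Delta u$ has constant sign on $B$, and $|\Delta u|\geqslant c\,\omega(r)/r$ there. The divergence theorem gives
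\[
c\,r^{n-1}\omega(r)\leqslant\Big|\int_B\Delta u\Big|\leqslant Cr^{n-1}\osc_B\nabla u .
\]
Together with Lemma~\ref{lem:hopf}, this proves (iii).
\end{proof}

\section{Higher regularity in smooth domains}\label{sec:exp}

We now work under the assumptions of Theorem~\ref{th:exp}. By \eqref{eq:factor}, the equation splits as
\begin{equation}\label{eq:H}
u=H-Pu,\qquad-\Delta H=g(x,u)-Ru\quad\text{in }\Omega,
\end{equation}
where $H:=u+Pu$ and $Ru\in C^\infty(\R^n)$. We first show that $u$ is smooth in the tangential directions. Then we iterate \eqref{eq:H}, gaining a fixed power of $\rho$ each time.

\subsection{Tangential regularity}
Let $\cV$ be the set of smooth compactly supported vector fields on $\R^n$ that are tangent to $\partial\Omega$. Near $\partial\Omega$ it is generated by $t\partial_t$ and by the vector fields of $\partial\Omega$.

For non-integer $\beta>0$ and $0\leqslant k\leqslant\infty$, we write $w\in C^\beta_k(\Ob)$ if $V_1\cdots V_jw\in C^\beta(\Ob)$ for all finite $j\leqslant k$ and all $V_i\in\cV$. The space $C^\beta_k(\R^n)$ is defined in the same way. For $\beta\geqslant0$, let
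\[
\cA^\beta:=\big\{w\in C^\infty(\Omega):\ V_1\cdots V_jw=O(\rho^\beta)\text{ for all }j\geqslant0\text{ and }V_i\in\cV\big\}.
\]
The class $\cA^0$ is stable under composition with smooth functions, and $\cA^\beta\cA^{\beta'}\subset\cA^{\beta+\beta'}$. Moreover $\rho^a\log^\ell\rho\in\cA^\beta$ if $\beta<a$, or if $\beta=a$ and $\ell=0$.

\begin{Lemma}\label{lem:con}
Let $\beta>0$ be a non-integer.
\begin{enumerate}[\rm(a)]
\item If $w\in C^\beta_k(\Ob)$, then $w|_{\partial\Omega}\in C^{k+\beta}(\partial\Omega)$. If in addition $\beta<1$ and $w|_{\partial\Omega}=0$, then the zero extension of $w$ is in $C^\beta_k(\R^n)$.
\item We have $\cA^\beta\subset C^\beta_\infty(\R^n)$, by zero extension, and $C^\beta_\infty(\Ob)\subset C^\infty(\Ob)+\cA^\beta$.
\item If $0<\delta\leqslant\sigma$ and $\beta+\delta\notin\Z$, then $P$ maps $C^\beta_k(\R^n)$ into $C^{\beta+\delta}_k(\R^n)$.
\item If $w\in C^0(\Ob)$, $w|_{\partial\Omega}=0$ and $\Delta w\in C^\beta_k(\Ob)$, then $w\in C^{\beta+2}_k(\Ob)$.
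\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The flow $\psi_\tau$ of $V\in\cV$ preserves $\Omega$ and $\partial\Omega$. If $w$ and $Vw$ are continuous on $\Ob$, the identity
\begin{equation}\label{eq:flow}
w(\psi_\tau x)-w(x)=\int_0^\tau(Vw)(\psi_\lambda x)\,d\lambda
\end{equation}
extends from $\Omega$ to $\Ob$. So $V$ commutes with restriction to $\partial\Omega$ and with extension by zero. Both claims follow.

(b) If $w\in\cA^\beta$, then $|D^jw|\leqslant C_j\rho^{\beta-j}$ for all $j$, so the zero extension of $w$ is in $C^\beta(\R^n)$. The same applies to each $V_1\cdots V_jw$.

Now let $w\in C^\beta_\infty(\Ob)$, and let $\Pi w=\sum_{j<\beta}w_j(y)t^j$ be its Taylor polynomial in $t$, so that $w-\Pi w=O(t^\beta)$. Let $V$ be $t\partial_t$ or a vector field of $\partial\Omega$. Comparing Taylor polynomials in \eqref{eq:flow} gives $V\Pi w=\Pi Vw$. By iteration, the $w_j$ are smooth and $V_1\cdots V_j(w-\Pi w)=O(t^\beta)$.

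(c) The commutator of a field in $\cV$ with an operator with symbol in $S^{-\sigma}_{1,0}$ is again such an operator. Hence $V_1\cdots V_kP$ is a finite sum of terms $P'V_{i_1}\cdots V_{i_j}$, with $j\leqslant k$ and $P'$ of this class. Each $P'$ maps $C^\beta(\R^n)$ into $C^{\beta+\delta}(\R^n)$.

(d) For $k=0$ this is Schauder's theorem \cite[Theorems 6.14 and 6.19]{GT}, together with Weyl's lemma and the maximum principle. Suppose that $w\in C^{\beta+2}_{k-1}(\Ob)$. Then $v:=V_1\cdots V_kw$ is continuous on $\Ob$ and vanishes on $\partial\Omega$. The difference $\Delta v-V_1\cdots V_k\Delta w$ is a sum of differential operators of order at most two, with smooth coefficients, applied to functions $V_{i_1}\cdots V_{i_j}w$ with $j<k$. So $\Delta v\in C^\beta(\Ob)$, and the case $k=0$ applies to $v$.
\end{proof}

From now on we fix an irrational number $\delta$ with $0<\delta<\min\{1,\sigma\}$.

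\begin{Proposition}\label{prop:tan}
We have $u\in\cA^\delta$ and $H|_{\partial\Omega}\in C^\infty(\partial\Omega)$.
\end{Proposition}

\begin{proof}
Theorem~\ref{th:grad}, applied with the bounded right-hand side $g(\cdot,u)$, gives $u\in C^{1,\delta}(\Ob)\subset C^\delta_1(\Ob)$.

Suppose that $u\in C^\beta_k(\Ob)$, where $k\geqslant1$, $0<\beta<1$ and $k+\beta=1+j\delta$ for some integer $j\geqslant1$. By Lemma~\ref{lem:con}(a) and (c),
\[
Pu\in C^{\beta+\delta}_k(\R^n)\qquad\text{and}\qquad H|_{\partial\Omega}=Pu|_{\partial\Omega}\in C^{k+\beta+\delta}(\partial\Omega).
\]
The harmonic function $H_1$ with these boundary values is in $C^{k+\beta+\delta}(\Ob)$, by \cite[Theorems 6.19 and 8.34]{GT}. By the chain rule $g(x,u)\in C^\beta_k(\Ob)$. So \eqref{eq:H} and Lemma~\ref{lem:con}(d) give $H-H_1\in C^{\beta+2}_k(\Ob)$. Therefore
\[
u=H-Pu\in C^{\beta+\delta}_k(\Ob).
\]
If $\beta+\delta>1$, this space is contained in $C^{\beta+\delta-1}_{k+1}(\Ob)$. In either case we can repeat the argument with $j+1$ in place of $j$.

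It follows that $u\in C^\delta_\infty(\Ob)$ and that $H|_{\partial\Omega}$ is smooth. Since $u$ vanishes on $\partial\Omega$, Lemma~\ref{lem:con}(b) gives $u\in\cA^\delta$.
\end{proof}

\subsection{The action of $P$ on powers of the distance}

\begin{Lemma}\label{lem:P}
Let $a>0$, $b\in C^\infty(\Ob)$ and $\beta>0$, and let $\ell\geqslant0$ be an integer. Set $\ell':=\ell$ if $a+\sigma\notin\Z$, and $\ell':=\ell+1$ otherwise. Then there are $b_0,\dots,b_{\ell'}\in C^\infty(\Ob)$ such that, in $\Omega$,
\[
P\big(b\rho^a\log^\ell\rho\big)-\rho^{a+\sigma}\sum_{i=0}^{\ell'}b_i\log^i\rho\ \in\ C^\infty(\Ob)+\cA^\beta .
\]
For $\ell=0$ they can be chosen so that:
\begin{itemize}
\item $b_0=\gamma(a)b$ on $\partial\Omega$ if $a+\sigma\notin\Z$;
\item $b_1=\gamma_*(a)b$ on $\partial\Omega$ if $a+\sigma\in\Z$;
\item $b_0\equiv0$ if $a+\frac\sigma2\in\Z$.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume $\beta\notin\Z$. Since $P$ maps $C^\infty_c(\Omega)$ into $C^\infty(\R^n)$, we may also assume that $b\in C^\infty_c(\R^n)$ is supported in a thin neighbourhood of $\partial\Omega$, where $|\nabla\rho|=1$ and $\chi(\rho)=1$. Then
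\begin{equation}\label{eq:sup}
b\rho_+^a=\frac1{2\pi}\int_\R b\,e^{i\tau\rho}\,\widehat{\phi_a}(\tau)\,d\tau .
\end{equation}

We use the standard expansion of a pseudodifferential operator on an oscillating function; see \cite[Theorems 18.1.8 and 18.1.17]{H}. Since $\nabla\rho\neq0$ on the support of $b$, as $|\tau|\to\infty$ we have
\[
e^{-i\tau\rho(x)}P(be^{i\tau\rho})(x)\sim\sum_\lambda\frac1{\lambda!}\,(\partial^\lambda\mathfrak p)(\tau\nabla\rho(x))\,(-i\partial_z)^\lambda\big(b(z)e^{i\tau\zeta_x(z)}\big)\Big|_{z=x},
\]
locally uniformly with all derivatives in $x$. Here $\lambda$ runs over multi-indices and $\zeta_x(z):=\rho(z)-\rho(x)-\nabla\rho(x)\cdot(z-x)$.

The last factor is a polynomial in $\tau$ of degree at most $|\lambda|/2$. Because $|\xi|^{-\sigma}$ is even and homogeneous,
\[
(\partial^\lambda\mathfrak p)(\tau\nabla\rho)=|\tau|^{-\sigma}\tau^{-|\lambda|}\,\big(\partial^\lambda|\xi|^{-\sigma}\big)(\nabla\rho)
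\]
for large $\tau$ of either sign. Hence there are smooth functions $q_j$, with $q_0=b$ and \emph{the same for both signs of $\tau$}, such that
\[
P(be^{i\tau\rho})=e^{i\tau\rho}\Big(\sum_{j<N}q_j\,|\tau|^{-\sigma}(i\tau)^{-j}+r_N(x,\tau)\Big).
\]
Every $x$-derivative of $r_N$ is $O(|\tau|^{-\sigma-N})$ on $\Ob$.

Apply $P$ under the integral in \eqref{eq:sup} and use \eqref{eq:hat}. This gives
\begin{equation}\label{eq:Pexp}
P(b\rho_+^a)=\sum_{j<N}\frac{\Gamma(a+1)}{\Gamma(a+j+1)}\,q_j\,E_{a+j}(\rho)+F_N(a),
\end{equation}
where $F_N$ is holomorphic in $\{\operatorname{Re}a>0\}$ with values in $C^N(\Ob)$. Differentiate \eqref{eq:Pexp} $\ell$ times in $a$. By Lemma~\ref{lem:1D}, the $j$-th term then has the form required in the statement, and it lies in $C^\infty(\Ob)+\cA^j$.

It remains to treat the remainder. Fix $N>\beta$ and compare the expansions of lengths $N$ and $N+k$. We find
\[
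\partial_a^\ell F_N\in C^\infty(\Ob)+\cA^N+C^{N+k}(\Ob)\subset C^\beta_k(\Ob)\qquad\text{for every }k .
\]
By Lemma~\ref{lem:con}(b), $\partial_a^\ell F_N\in C^\infty(\Ob)+\cA^\beta$.

For $\ell=0$, the boundary values of $b_0$ and $b_1$ come from the term $j=0$ of \eqref{eq:Pexp}. If $a+\frac\sigma2\in\Z$, then $a+\sigma\notin\Z$ and $\gamma(a+j)=0$ for all $j$, so $b_0\equiv0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exp}}
We treat the three cases together. In case (i), let $\cS$ be the algebra generated by $C^\infty(\Ob)$ and $\rho^\sigma$. In case (ii), add the generator $\rho^\mu\log\rho$. In case (iii), let
\[
\cS:=\sum_{k=0}^{(Q-1)/2}\rho^{k\sigma}C^\infty(\Ob).
\]
In all cases $\cS\subset\cA^0$. We set $\cT:=C^\infty(\Ob)+\rho\cS$. In Steps 1--3, $\beta>0$ is any non-integer.

\step1 \emph{We have $P(\rho\cS)\subset\cT+\cA^\beta$.}

The elements of $\rho\cS$ are finite sums of terms $b\rho^a\log^\ell\rho$ with $a=1+k\sigma+\ell\mu$. In cases (i) and (iii), only $\ell=0$ occurs and $a=1+k\sigma$. We apply Lemma~\ref{lem:P} to each term.

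In case (i), $a+\sigma$ is never an integer, so no logarithm is created.

In case (ii), the power of the logarithm can grow only if $(k+1)\sigma\in\Z$. Then $(k+1)\sigma$ is a positive multiple of $\mu$, so $\rho^{(k+1)\sigma}\log\rho\in\cS$.

In case (iii), $1\leqslant k+1\leqslant\frac{Q+1}2<Q$, so $(k+1)\sigma\notin\Z$ and no logarithm is created. For the last index $k=\frac{Q-1}2$, the number $a+\frac\sigma2=1+Q(1-s)$ is an integer. So no new power is created either.

\step2 \emph{If $v\in\rho\cS+\cA^\beta$, then $g(x,v)\in\cT+\cA^\beta$.}

This is clear if $g$ is affine in its last variable, which covers case (iii). In the other cases $\cS$ is an algebra. Write $v=S+r$, with $S\in\rho\cS\subset\cA^1$ and $r\in\cA^\beta$. Then
\[
g(x,v)-g(x,S)=r\int_0^1\partial_ug(x,S+\lambda r)\,d\lambda\in\cA^\beta .
\]
For an integer $N>\beta$, Taylor's formula gives $g(x,S)=\sum_{j<N}g_j(x)S^j+S^N\tilde g(x,S)$ with smooth $g_j$ and $\tilde g$. The sum is in $\cT$ and the last term is in $\cA^N$.

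\step3 \emph{If $w\in C^0(\Ob)$, $w|_{\partial\Omega}$ is smooth and $\Delta w\in\cT+\cA^\beta$, then $w\in\cT+\cA^{\beta+2}$.}

Let $b\rho^a\log^\ell\rho$ be one of the terms listed in Step 1. Since $|\nabla\rho|=1$ near $\partial\Omega$, the function
\[
\Delta\Big(\frac{b\rho^{a+2}\log^\ell\rho}{(a+1)(a+2)}\Big)-b\rho^a\log^\ell\rho
\]
is a combination, with smooth coefficients, of $\rho^a\log^i\rho$ with $i<\ell$ and of $\rho^{a+1}\log^i\rho$ with $i\leqslant\ell$. All these functions belong to $\rho\cS$. After finitely many such corrections we obtain $W\in\rho\cS$ with
\[
\Delta(w-W)\in C^\infty(\Ob)+\cA^\beta\subset C^\beta_\infty(\Ob).
\]
Subtract from $w-W$ a smooth function with the same boundary values, and apply Lemma~\ref{lem:con}(d) and (b).

\step4 \emph{We have $u\in\rho\cS+\cA^{j\delta}$ for every integer $j\geqslant1$.}

For $j=1$ this follows from Proposition~\ref{prop:tan}. Assume it holds for some $j$, and let $\beta=j\delta$. By Step 1 and Lemma~\ref{lem:con}(b) and (c), $Pu\in\cT+\cA^{\beta+\delta}$. By \eqref{eq:H}, Proposition~\ref{prop:tan} and Steps 2 and 3, $H\in\cT+\cA^{\beta+2}$. Hence
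\[
u=H-Pu\in C^\infty(\Ob)+\rho\cS+\cA^{\beta+\delta}.
\]
The smooth summand vanishes on $\partial\Omega$, because the other two summands and $u$ do. So it belongs to $\rho\,C^\infty(\Ob)\subset\rho\cS$.

\step5 \emph{Summation.}

Expand the smooth coefficients of the elements of $\rho\cS$ in powers of $t$. Step 4 then yields an asymptotic expansion
\begin{equation}\label{eq:asym}
u(y+t\nu(y))\sim\sum_{a,\ell}u_{a,\ell}(y)\,t^a\log^\ell t,\qquad u_{a,\ell}\in C^\infty(\partial\Omega).
\end{equation}
For each $\beta$, removing the finitely many terms with $a\leqslant\beta$ leaves a remainder in $\cA^\beta$ near $\partial\Omega$. The coefficients are unique, since no nontrivial combination of the functions $t^a\log^\ell t$ with $a<\beta$ is $O(t^\beta)$. In particular they do not depend on the index $j$ used in Step 4.

In case (ii), each function $t^a\log^\ell t$ in \eqref{eq:asym} can be written as $t\cdot t^i(t^\sigma)^k(t^\mu\log t)^\ell$ with nonnegative integers $i$ and $k$. Fix one such representation for each pair $(a,\ell)$. By Borel's theorem there is $\Theta_0\in C^\infty(\Ob\times\R^2)$ whose Taylor series in $(t,z_1,z_2)$ along $\partial\Omega\times\{0\}$ is $\sum u_{a,\ell}(y)\,t^iz_1^kz_2^\ell$. Since $\rho$, $\rho^\sigma$ and $\rho^\mu\log\rho$ belong to $\cA^\delta$, Taylor's formula gives
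\[
\frac u\rho-\Theta_0(x,\rho^\sigma,\rho^\mu\log\rho)\in\bigcap_{\beta>0}\cA^\beta\subset C^\infty(\Ob).
\]
Adding this function to $\Theta_0$ proves (ii). Case (i) is the same without $z_2$. In case (iii), apply Borel's theorem in $t$ to each of the finitely many values of $k$. In all cases $\partial_\nu u=u_{1,0}$ is smooth.

\step6 \emph{Sharpness.}

Let $g=f(x)$. By \eqref{eq:H} and Proposition~\ref{prop:tan}, $u+Pu=H\in C^\infty(\Ob)$. So the non-smooth terms in the expansions of $u$ and $Pu$ cancel. Put $\kappa=\mu=\infty$ if $s$ is irrational.

In \eqref{eq:asym} every exponent has the form $a=1+i+k'\sigma$ with integers $i,k'\geqslant0$, and logarithms appear only for $a\geqslant1+\mu$. By Lemma~\ref{lem:P}, a term with exponent $a$ contributes to $Pu$ only smooth terms and terms with exponents $a+\sigma+j$, where $j\geqslant0$ is an integer. Terms of large order contribute only smooth terms and terms of large order, by Lemma~\ref{lem:con}.

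Let $1\leqslant k\leqslant\kappa$. Suppose that $a+\sigma+j=1+k\sigma$. Then $(k-1-k')\sigma=i+j$ is a nonnegative integer smaller than $\mu$, so it is zero. Hence $a=1+(k-1)\sigma$ and $j=0$. For $k<\kappa$ the exponent $1+k\sigma$ is not an integer, and Lemma~\ref{lem:P} gives
\[
u_{1+k\sigma,0}=-\gamma\big(1+(k-1)\sigma\big)\,u_{1+(k-1)\sigma,0}.
\]
By \eqref{eq:rec},
\[
u_{1+k\sigma,0}=c_k\,\partial_\nu u\qquad\text{for }0\leqslant k<\kappa .
\]
If $s$ is rational, the case $k=\kappa$ gives in the same way
\[
u_{1+\mu,1}=-\gamma_*(1+\mu-\sigma)\,c_{\kappa-1}\,\partial_\nu u .
\]

By \eqref{eq:ck}, $c_k=0$ if and only if $(2j-1)s\in\Z$ for some $1\leqslant j\leqslant k$. This never happens if $s$ is irrational or $Q$ is even. If $Q$ is odd, it does not happen for $k\leqslant\frac{Q-1}2$. The exponents $1+k\sigma$ with $0\leqslant k<\kappa$ are distinct modulo $\Z$, and $\gamma_*\neq0$, so the last assertions of the theorem follow. Finally, $\partial_\nu u>0$ for $f\equiv1$, by Lemma~\ref{lem:hopf}.\qed

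\end{document}
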